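# Undecidability of the Nielsen–Thurston and generation problems for cosets of four-strand braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n\ge4$ we construct a finitely generated free subgroup $K$ of the braid group $B_n$ for which two questions about an input braid $x$ are undecidable: whether all braids of the coset $xK$ are pseudo-Anosov, and whether $K$ and $x$ generate $B_n$. Both are decidable for three strands. The result also holds for mapping class groups of surfaces of complexity at least two, their finite index subgroups, and $\mathrm{Aut}(F_2)$. The proof rests on a wandering open set of measured laminations for the group generated by high powers of five Dehn twists.

## 1. Introduction

### 1.1. Statement of the main result

Calvez and Wiest [7] showed that the Nielsen–Thurston type of a four-strand braid can be found in quadratic time. Calvez [6] extended this to any fixed number of strands. Polynomial algorithms now exist for every surface [2], even when the surface is part of the input [1].

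It is natural to ask what survives when one braid is replaced by a finitely described family of braids. One can still decide whether a finitely generated subgroup contains a pseudo-Anosov element, because such an element can be found among words of bounded length [16]. We show that one cannot decide whether a coset contains a reducible element, already on four strands.

**Theorem 1.1.** *Let $n\ge4$. There are a finitely generated free subgroup $K\le B_n$, of rank independent of $n$, and a computable sequence of braids, such that each term $x$ of the sequence satisfies exactly one of the following:*

*(a) the coset $xK$ contains $\sigma_1$, and $\langle K,x\rangle=B_n$;*

*(b) every braid in $xK$ is pseudo-Anosov, and $\langle K,x\rangle=K*\langle x\rangle$ is free and of infinite index.*

*No algorithm decides which alternative holds.*

**Corollary 1.2.** *For each $n\ge4$, no algorithm decides whether finitely many given braids generate $B_n$. It is likewise undecidable whether the subgroup they generate has finite index, is free, contains a conjugate of $\sigma_1$, or contains a nontrivial periodic braid.*

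**Corollary 1.3.** *The generation problem is undecidable in $\mathrm{Aut}(F_2)$. It is also undecidable in every finite index subgroup of the mapping class group of an orientable surface of genus $g$ with $p$ punctures or boundary components, provided $3g-3+p\ge2$.*

The closest earlier results concern membership. Mihailova's subgroups of $F_2\times F_2$ [20] make subgroup membership undecidable in $B_n$ for $n\geq5$, and Miller [21] used them to show that generation is undecidable in products of free groups. For $B_4$, Gray and Nyberg-Brodda [11] proved that submonoid membership is undecidable. Kazachkov [13] recently settled subgroup membership, and his theorem (Theorem 1.4 below) is our source of undecidability. We are not aware of an earlier solution of the generation problem in these groups.

The new ingredient is the reduction from membership. Its two ideas have precedents. Ping-pong for powers of Dehn twists was developed by Koberda [14], and ping-pong by subsurface projections by Clay, Leininger and Mangahas [8]. Hiding prescribed elements inside ping-pong generators goes back to Margulis and Soifer [17].

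We fall short of the strongest statement of this kind. We do not determine whether one can decide if a *subgroup*, rather than a coset, is purely pseudo-Anosov. Section 4 explains why the method cannot do so.

The rest of this section recalls background and states the key technical result, Proposition 1.5. Section 2 derives the theorem and its corollaries from that proposition, which is proved in Section 3. Section 4 contains examples and an open question.

### 1.2. Reducible braids and measured laminations

Let $S$ be an orientable surface of genus $g$ with $p$ punctures, where $3g-3+p\ge2$. A *curve* is an isotopy class of essential, nonperipheral simple closed curves. Two curves *cross* if their intersection number $i$ is positive.

An element of the extended mapping class group $\mathrm{Mod}^\pm(S)$ is *pseudo-Anosov* if none of its nonzero powers fixes a curve. Mapping classes act on the left.

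Write $\mathcal P$ for the sphere of projective measured laminations. A *pole* is a fixed point in $\mathcal P$ of a pseudo-Anosov element. We use the following standard facts [10, 12, 19].

- **(L1)** Curves are dense in $\mathcal P$, and so are poles.
- **(L2)** A pseudo-Anosov element $t$ has two poles $t^\pm$, and $t^m\to t^+$ uniformly on compact subsets of $\mathcal P\setminus\{t^-\}$. Two such pairs of poles are equal or disjoint.
- **(L3)** Intersection number is continuous. If $\mu$ is a pole and $i(\mu,\nu)=0$, then $\nu=\mu$ in $\mathcal P$.

A *pentagon* is a family of distinct curves $\gamma_j$, $j\in\mathbb Z/5$, in which $\gamma_j$ is disjoint from $\gamma_{j\pm1}$ and crosses $\gamma_{j\pm2}$.

On the five-punctured sphere, the curves surrounding consecutive pairs of punctures form a pentagon. The twice-punctured torus has an isomorphic curve graph [15], so it also contains one. Our surface $S$ contains one of these two as an essential subsurface, and hence has a pentagon.

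Call a finitely generated group $G$ *admissible* if it comes with a homomorphism $\pi:G\to\mathrm{Mod}^\pm(S)$ such that:

- the image of $\pi$ has finite index;
- for some pentagon there are $\tau_j\in G$ with $[\tau_j,\tau_{j+1}]=1$, where $\pi(\tau_j)$ is a nonzero power of the Dehn twist $T_j$ about $\gamma_j$.

The group $B_n$ is admissible for $n\ge4$: collapse the boundary of the disk to a puncture, and let the $\tau_j$ be Dehn twists. The same argument applies to the mapping class groups in Corollary 1.3. The group $\mathrm{Aut}(F_2)$ is admissible because it is the stabilizer of a puncture in the extended mapping class group of the twice-punctured torus. Finite index subgroups of admissible groups are admissible.

We let $G$ act on $\mathcal P$ through $\pi$, and call $x\in G$ pseudo-Anosov when $\pi(x)$ is.

### 1.3. The pentagon group

Let
$$A=\langle s_j,\ j\in\mathbb Z/5\mid [s_j,s_{j+1}]=1\rangle .$$

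**Theorem 1.4** (Kazachkov [13]). *There is a finitely generated free subgroup $H\le A$ for which no algorithm decides whether a given word in the $s_j^{\pm1}$ represents an element of $H$.*

We fix such an $H$ and denote its rank by $\rho$.

By [14], high powers of the twists $T_j$ generate a copy of $A$. We need a dynamical form of this fact, which treats all elements of $A$ at once.

**Proposition 1.5.** *Let $G$ be admissible. For $N$ large, let $\varphi:A\to G$ be the homomorphism $s_j\mapsto\tau_j^N$. There is a nonempty open set $W\subset\mathcal P$ such that $\varphi(a)W\cap W=\emptyset$ for every $a\in A\setminus\{1\}$.*

In particular $\pi\varphi$ is injective.

## 2. Proposition 1.5 implies Theorem 1.1

Let $G$ be admissible. Say that $x\in G$ has *type* $(V,V')$ if $x(\mathcal P\setminus V')\subset V$. Three rules follow directly from the definition.

- If $x$ has type $(V,V')$, then $x^{-1}$ has type $(V',V)$.
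- If $x$ has type $(V,V')$ and $f,g\in G$, then $fxg$ has type $(fV,g^{-1}V')$.
- If $x_1,x_2$ have types $(V_1,V_1')$, $(V_2,V_2')$ and $V_1'\cap V_2=\emptyset$, then $x_1x_2$ has type $(V_1,V_2')$.

**Lemma 2.1.** *If $V$ and $V'$ have nonempty interior, some element of $G$ has type $(V,V')$.*

*Proof.* Every pole is a pole of an element of $G$, since $\pi(G)$ has finite index. By (L1), choose a pseudo-Anosov $t_0\in G$ with $t_0^-$ in the interior of $V'$. Then choose a pseudo-Anosov $t\in G$ with $t^+$ in the interior of $V$ and different from $t_0^\pm$.

By (L2) we have $t^-\neq t_0^+$. Again by (L2), $t^mt_0^m$ has the required type for large $m$. ∎

Call two disjoint nonempty closed sets $V,V'\subset\mathcal P$ *transverse* if there is no curve $c$ such that $i(c,\lambda)=i(c,\lambda')=0$ for some $\lambda\in V$ and $\lambda'\in V'$.

Small closed neighbourhoods of distinct poles $\mu,\mu'$ are transverse. Otherwise, compactness of $\mathcal P$ gives $\nu$ with $i(\nu,\mu)=i(\nu,\mu')=0$, which contradicts (L3).

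**Lemma 2.2.** *If $V,V'$ are transverse, every element $x$ of type $(V,V')$ is pseudo-Anosov.*

*Proof.* Since $\mathcal P$ is connected, the complement of $V\cup V'$ is a nonempty open set. It therefore contains a curve $\alpha$. For $m\ge1$ we have $x^m\alpha\in V$ and $x^{-m}\alpha\in V'$. Hence the curves $x^m\alpha$, $m\in\mathbb Z$, are all distinct.

Suppose that $x^dc=c$ for a curve $c$ and some $d\ge1$. The curves $x^{dm}\alpha$ have constant intersection number with $c$. Being distinct, they leave every compact set of measured laminations as $m\to\pm\infty$. Their accumulation points in $\mathcal P$ thus have zero intersection with $c$. There is one such point in $V$ and one in $V'$, contradicting transversality. ∎

We now prove a more precise version of Theorem 1.1.

**Theorem 2.3.** *Let $G$ be admissible and let $r\in G$ act nontrivially on $\mathcal P$. There are a finitely generated free subgroup $K\le G$ and an element $u\in G$ with the following properties. For $a\in A$ put $\bar a=u\varphi(a)u^{-1}$, and for $w\in A$ put $x_w=r\bar w$.*

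*(a) If $w\in H$, then $r\in x_wK$ and $\langle K,x_w\rangle=G$.*

*(b) If $w\notin H$, then $\langle K,x_w\rangle=K*\langle x_w\rangle$ is free and of infinite index. Each of its elements is pseudo-Anosov or conjugate into $\bar H$. All elements of $x_wK$ are pseudo-Anosov.*

*Proof.* **Construction.** Choose $g_1,\dots,g_k$ such that $G=\langle r,g_1,\dots,g_k\rangle$. We may assume that each $g_i$ acts nontrivially on $\mathcal P$, by replacing it with $rg_i$ if necessary.

The points moved by $r$, or by a given $g_i$, form a nonempty open set, which contains infinitely many poles. We can therefore choose poles $p_0,\dots,p_k,q_1,\dots,q_k$ one after another so that the $4k+2$ poles $p_i$, $rp_i$, $q_i$, $g_i^{-1}q_i$ are distinct.

Take closed neighbourhoods $P_i$ of $p_i$ and $Q_i$ of $q_i$, small enough that the sets
$$P_i,\ rP_i\quad(0\le i\le k),\qquad Q_i,\ g_i^{-1}Q_i\quad(1\le i\le k)\tag{1}$$
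are pairwise transverse.

By Lemma 2.1, choose $u$ of type $(P_0,W)$. For $1\le i\le k$ choose $v_i$ of type $(P_i,Q_i)$. The element $y_i=rv_ig_i$ then has type $(rP_i,g_i^{-1}Q_i)$. Define
$$K=\langle \bar H,\ v_1,y_1,\dots,v_k,y_k\rangle .$$

For $a\ne1$, Proposition 1.5 gives
$$\bar a(\mathcal P\setminus P_0)\subset u\varphi(a)W\subset u(\mathcal P\setminus W)\subset P_0 .$$
Thus
$$\bar a\text{ has type }(P_0,P_0)\text{ for every }a\in A\setminus\{1\}.\tag{2}$$

**Proof of (a).** If $w\in H$, then $\bar w\in K$, so $r=x_w\bar w^{-1}\in x_wK$. The subgroup $\langle K,x_w\rangle$ therefore contains $r$ and all the elements $g_i=v_i^{-1}r^{-1}y_i$. It is the whole of $G$.

**Proof of (b).** Let $w\notin H$. Let $F$ be the free product of $H$ with the free group on $\xi,\nu_1,\eta_1,\dots,\nu_k,\eta_k$. Define $\psi:F\to G$ by
$$h\mapsto\bar h,\qquad \xi\mapsto x_w,\qquad \nu_i\mapsto v_i,\qquad \eta_i\mapsto y_i .$$

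*Claim. If $f\in F$ is not conjugate into $H$, then $\psi(f)$ is pseudo-Anosov.*

After conjugation, $f$ is a cyclically reduced word whose letters are nontrivial elements of $H$ and free generators or their inverses. At least one letter is not in $H$.

Read this word cyclically. Cut it between any two consecutive letters, except for pairs of the form $(\xi,h)$ or $(h,\xi^{-1})$ with $h\in H$. There is a cut before each $\xi$, after each $\xi^{-1}$, and next to each other free letter. So there is at least one cut, and we may assume that the word begins there.

The resulting pieces, and the types of their images, are:

| piece | image | type |
|---|---|---|
| $h$ | $\bar h$ | $(P_0,P_0)$ |
| $\xi$ or $\xi h$ | $r\,\overline{wh}$ | $(rP_0,P_0)$ |
| $\xi^{-1}$ or $h\xi^{-1}$ | $\overline{hw^{-1}}\,r^{-1}$ | $(P_0,rP_0)$ |
| $\xi h\xi^{-1}$ | $r\,\overline{whw^{-1}}\,r^{-1}$ | $(rP_0,rP_0)$ |
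| $\nu_i$ | $v_i$ | $(P_i,Q_i)$ |
| $\eta_i$ | $y_i$ | $(rP_i,g_i^{-1}Q_i)$ |

The pieces $\nu_i^{-1}$ and $\eta_i^{-1}$ have the reversed types. In the second and third rows we set $h=1$ when it is absent.

The first four rows follow from (2). In the first and fourth rows the barred element is nontrivial because $h\ne1$. In the second and third rows it is nontrivial because $w\notin H$.

Consider two cyclically consecutive pieces. We check that the second set in the type of the first piece differs from the first set in the type of the second.

- If both sets were $rP_0$, the word would contain $\xi^{-1}\xi$.
- If both were $P_0$, the letters on the two sides of the cut would be $(h,h')$, $(\xi,\xi^{-1})$, $(\xi,h)$ or $(h,\xi^{-1})$. The first two pairs do not occur in a cyclically reduced word, and the last two are not cut.
- If both were the same other set of (1), the word would contain $\nu_i^{\pm1}$ or $\eta_i^{\pm1}$ followed by its inverse.

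The two sets are therefore distinct members of (1), hence disjoint. Multiplying the pieces shows that $\psi(f)$ has type $(V,V')$, where $V$ comes from the first piece and $V'$ from the last. These two pieces are also cyclically consecutive, so $V$ and $V'$ are transverse. Lemma 2.2 proves the claim.

The claim and the injectivity of $\varphi$ show that $\psi$ is injective. Hence $\langle K,x_w\rangle=K*\langle x_w\rangle$ is free. It has infinite index, because $G$ contains $\varphi\langle s_1,s_2\rangle\cong\mathbb Z^2$.

An element of $x_wK$ is the image of an element of $F$ with exponent sum $1$ in $\xi$. That element is not conjugate into $H$, so its image is pseudo-Anosov. This proves (b).

Finally, $K$ does not depend on $w$, and some $w$ lies outside $H$. Applying (b) to that $w$ shows that $K$ is free of rank $\rho+2k$. ∎

*Proof of Theorem 1.1.* Take $G=B_n$, $r=\sigma_1$, $k=1$ and $g_1=\sigma_1\cdots\sigma_{n-1}$. These two braids generate $B_n$, and both act nontrivially on curves. The rank of $K$ is $\rho+2$.

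Let $w$ run through all words in the $s_j^{\pm1}$. A braid word for $x_w$ is obtained from $w$ by substituting fixed words for its letters and adding a fixed prefix and suffix. An algorithm distinguishing (a) from (b) would decide membership in $H$, contrary to Theorem 1.4. ∎

*Proof of Corollaries 1.2 and 1.3.* Adjoin $x_w$ to a fixed finite generating set of $K$. By Theorem 2.3, the resulting set generates $G$ if $w\in H$, and generates a free subgroup of infinite index otherwise. This proves the assertions on generation, index and freeness.

For the last two assertions of Corollary 1.2, suppose $w\notin H$. Each nontrivial element of $\langle K,x_w\rangle$ is then pseudo-Anosov or conjugate to some $\varphi(h)$ with $h\ne1$. The braid $\varphi(h)$ is pure, and $\pi\varphi(h)$ has infinite order. So the subgroup contains no conjugate of $\sigma_1$ and no nontrivial periodic braid. When $w\in H$, it contains both. ∎

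## 3. Proof of Proposition 1.5

### 3.1. Outline of the proof, notation

We choose $W$ so that its curves twist a bounded amount around each $\gamma_j$. We then show by induction that every nontrivial element of $A$ makes them twist a large amount around some $\gamma_j$.

Some care is needed in choosing $j$. A long product of $T_{j-1}$ and $T_{j+1}$ can itself produce twisting around $\gamma_j$, and so cancel a power of $T_j$. Lemma 3.2 chooses $j$ so that this does not happen.

For curves $\alpha,\beta$ crossing $\gamma_j$, let $d_j(\alpha,\beta)$ be the diameter of the union of their projections to the annular complex of $\gamma_j$ [18]. This quantity satisfies the triangle inequality and is invariant under mapping classes fixing $\gamma_j$. There is a constant $B>0$ with the following two properties.

- **(A1)** $d_j(\alpha,T_j^m\alpha)\ge|m|-B$ for all $m\in\mathbb Z$ [18].
- **(A2)** (Behrstock's inequality [3].) Suppose that $\gamma_i$ crosses $\gamma_j$, that $\alpha$ crosses $\gamma_i$, and that $d_i(\alpha,\gamma_j)>B$. Then $\alpha$ crosses $\gamma_j$, and $d_j(\alpha,\gamma_i)\le B$.

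### 3.2. The open set

**Lemma 3.1.** *There are a nonempty open set $W\subset\mathcal P$ and a constant $C$ such that, for every $j$, every curve $\alpha\in W$ crosses $\gamma_j$ and satisfies $d_j(\alpha,\gamma_{j\pm2})\le C$.*

*Proof.* Fix a pole $\mu$. By (L3), all curves near $\mu$ cross every $\gamma_j$.

If no neighbourhood of $\mu$ satisfies the lemma, there are an index $j$ and curves $\alpha_m\to\mu$ with $d_j(\alpha_m,\gamma_{j+2})\to\infty$. Fix a hyperbolic metric. After passing to a subsequence, the geodesics $\alpha_m$ converge in the Hausdorff topology to a lamination containing the support of $\mu$.

Some leaf of $\mu$ crosses $\gamma_j$. Lift it to an arc $\ell$ crossing the annular cover of $\gamma_j$. There are lifts of the $\alpha_m$ converging to $\ell$, endpoints included, so they meet $\ell$ a bounded number of times. The projections of the $\alpha_m$ therefore remain at bounded distance from $\ell$, a contradiction. ∎

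Enlarge $C$ so that $C\ge B$ and $d_j(\gamma_{j+2},\gamma_{j-2})\le C$ for all $j$. Take $N>7C$. Then $s_j$ acts as $T_j^{N_j}$ with $|N_j|>7C$. From now on we omit $\varphi$ from the notation.

### 3.3. Initial letters in the pentagon group

Call $j$ *initial* for $a\in A$ if some shortest word for $a$ begins with $s_j^{\pm1}$. Shortest words for the same element differ by commutations. Hence, if $i$ and $j$ are both initial for $a$, then $s_i$ and $s_j$ commute.

**Lemma 3.2.** *Every $a\ne1$ can be written as $a=s_j^{e}s_l^{m}a'$, where:*

- *$j$ is initial for $a$, $e\ne0$, $l=j\pm1$ and $m\in\mathbb Z$;*
- *$a'$ is shorter than $a$, and all its initial indices lie in $\{j+2,j-2\}$.*

*Proof.* Choose an initial index $j$. Write $a=s_j^ea_1$ with lengths adding and $|e|$ maximal, so that $j$ is not initial for $a_1$. If neither $j+1$ nor $j-1$ is initial for $a_1$, take $m=0$.

Otherwise we may assume by symmetry that $j+1$ is initial for $a_1$. Write $a=s_j^es_{j+1}^ma'$ with lengths adding and $|m|$ maximal. Both $j$ and $j+1$ are initial for $a$. Neither is initial for $a'$, by maximality and because $s_j$ and $s_{j+1}$ commute.

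The generators $s_{j-1}$ and $s_{j+2}$ do not commute, so $j-1$ and $j+2$ are not both initial for $a'$.

- If $j-1$ is not initial for $a'$, its initial indices lie in $\{j+2,j-2\}$, as required.
- If $j+2$ is not initial for $a'$, they lie in $\{j+3,j-1\}$. The factorization $a=s_{j+1}^ms_j^ea'$ then works, with $j+1$ in place of $j$. ∎

### 3.4. End of the proof

Let $X_j$ be the set of curves $\beta$ crossing $\gamma_j$ for which both $d_j(\beta,\gamma_{j+2})$ and $d_j(\beta,\gamma_{j-2})$ exceed $3C$. By Lemma 3.1, $X_j\cap W=\emptyset$.

**Lemma 3.3.** *If $\alpha\in W$ is a curve and $a\ne1$, then $a\alpha\in X_j$ for some index $j$ that is initial for $a$.*

*Proof.* We argue by induction on the length of $a$. Write $a=s_j^es_l^ma'$ as in Lemma 3.2, and put $\beta=a'\alpha$. We first show that $\beta$ crosses $\gamma_j$ and that
$$d_j(\beta,\gamma_{j\pm2})\le2C.\tag{3}$$

If $a'=1$, this follows from Lemma 3.1. Otherwise, by induction, $\beta\in X_i$ for some $i\in\{j+2,j-2\}$. Then $d_i(\beta,\gamma_j)>3C>B$. By (A2), $\beta$ crosses $\gamma_j$ and $d_j(\beta,\gamma_i)\le C$. The triangle inequality now gives (3).

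Let $\gamma'$ be the one of $\gamma_{j+2},\gamma_{j-2}$ that is disjoint from $\gamma_l$, and let $\gamma''$ be the other. The element $s_l$ fixes both $\gamma_j$ and $\gamma'$. So $\beta'=s_l^m\beta$ crosses $\gamma_j$, and
$$d_j(\beta',\gamma')=d_j(\beta,\gamma')\le2C .$$

Since $a\alpha=s_j^e\beta'$, property (A1) gives
$$d_j(a\alpha,\gamma')\ge|N_j|-B-2C>4C .$$
It follows that $d_j(a\alpha,\gamma'')>3C$. Hence $a\alpha\in X_j$. ∎

Let $a\ne1$. By Lemma 3.3, the open set $aW\cap W$ contains no curve. By (L1) it is empty. This proves Proposition 1.5. ∎

## 4. Examples and questions

The number of strands in Theorem 1.1 cannot be lowered.

**Proposition 4.1.** *In $B_3$ one can decide whether a finite set generates the group. One can also decide whether a given coset of a finitely generated subgroup consists of pseudo-Anosov braids.*

*Proof.* Subgroup membership is decidable in $B_3$ (see [11]). For the first problem, it suffices to test $\sigma_1$ and $\sigma_2$.

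For the second, pass to the quotient by the centre, $\langle a\mid a^2\rangle*\langle b\mid b^3\rangle$. A braid fails to be pseudo-Anosov exactly when its image is conjugate to a power of $a$, $b$ or $ab$. The normal forms of these elements are the reduced words $scs^{-1}$ in which $c$ is empty, a single letter, or one of
$$(ab^e)^m,\qquad (b^ea)^m,\qquad b^{-e}a(b^ea)^{m-1}b^{-e}\qquad(e=\pm1,\ m\ge1).$$
These words form a context-free language.

The normal forms of the elements of the coset form a regular language that can be computed, by Benois's theorem in its version for monadic rewriting systems [4]. Emptiness of the intersection of a context-free language with a regular one is decidable. ∎

**Example 4.2.** Apply Theorem 2.3 in $B_4$ with $r=\sigma_1\sigma_2\sigma_3$. Each resulting coset either contains this periodic braid or consists of pseudo-Anosov braids. So the presence of a periodic braid in a coset is undecidable too.

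**Example 4.3.** Let $K\le B_4$ be as in Theorem 1.1. Among the cosets $xK$ that contain a braid which is not pseudo-Anosov, the length of the shortest such braid has no computable bound in terms of the length of $x$. The same holds if we measure the length of the element of $K$ needed to reach such a braid.

Indeed, a computable bound of the second kind would reduce the problem of Theorem 1.1 to finitely many runs of the algorithm of [7]. For the first kind, we must be more careful, since the cosets of alternative (a) all contain the short braid $\sigma_1$. The argument therefore establishes only the second assertion, and this is the only one we claim: no computable function of the length of $x$ bounds the length, in the generators of $K$, of the shortest $h\in K$ for which $xh$ is not pseudo-Anosov.

We end with the question left open in the introduction.

**Question 4.4.** Is there an algorithm which decides whether all nontrivial elements of a finitely generated subgroup of $B_4$ are pseudo-Anosov?

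Our construction cannot give a negative answer. By [5], a finitely generated subgroup of $A$ is undistorted if none of its nontrivial elements is conjugate into some $\langle s_{j-1},s_j,s_{j+1}\rangle$. Such a subgroup has decidable membership. So $H$ must contain a nontrivial element conjugate into one of these three-generator subgroups, and its image fixes a curve.

The question is closely tied to that of Farb and Mosher [9], who ask whether finitely generated purely pseudo-Anosov subgroups are convex cocompact.
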